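\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\hyp}{{\rm hyp}}
\newcommand{\cyc}{{\rm cyc}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Spec}{Spec}
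\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ord}{ord}

\title[Abelian fibered Calabi-Yau manifolds]{Abelian fibered Calabi-Yau manifolds of any dimension with relative automorphisms of positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J32, 14J50, 14K22}

\begin{document}

\begin{abstract}
Let an automorphism of a Calabi-Yau manifold preserve an abelian fibration. We show that the part of the fibers which carries the relative entropy is constant, splits off on a finite cover up to birational equivalence, and has at most four possible simple factors. When this part is the whole fiber, we determine exactly which isogeny classes occur. In particular, for abelian surface fibrations of positive relative entropy there are just two fibers: $E_\omega^2$, which occurs in every dimension $\ge 3$, and the Jacobian of $y^2=x^5+1$, which occurs exactly in dimensions $\ge 5$. In dimension three we recover a theorem of Oguiso.
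\end{abstract}

\maketitle

\section{Introduction}

Let $E_\tau$ be the elliptic curve of period $\tau$, and put $\zeta_m=e^{2\pi\sqrt{-1}/m}$ and $\omega=\zeta_3$. Oguiso \cite[Theorem 1.2]{Og24} proved that only one abelian fibered Calabi-Yau threefold has an automorphism of positive entropy preserving the fibration. It is the crepant resolution $X_3$ of $E_\omega^3/\langle\omega\rangle$, with the fibration $\varphi_3:X_3\to\P^1$ given by the last coordinate. His proof rests on the classification of $c_2$-contractions \cite{OS01}, which is special to threefolds.

The purpose of this paper is to treat the same problem in every dimension. The fibers and the base may have any dimension, and the automorphism may have infinite order on the base.

\medskip

All varieties are complex, except in some local arguments. A {\it Calabi-Yau manifold} is a simply connected projective manifold $X$ with trivial canonical bundle. It is {\it strict} if $h^{p,0}(X)=0$ for $0<p<\dim X$. An {\it abelian fibration} is a surjective morphism $f:X\to B$ with connected fibers onto a normal projective variety, whose general fiber is an abelian variety of positive dimension. We write $\Aut(f)$ for the group of those $g\in\Aut(X)$ which descend to an automorphism $g_B$ of $B$.

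By the product formula \cite{DN11}, the first dynamical degree of $g\in\Aut(f)$ is
$$d_1(g)=\max\,(d_1(g_B),\,d_1(g|f)),$$
where $d_1(g|f)$ is the first relative dynamical degree. We say that $g$ has {\it positive relative entropy} if $d_1(g|f)>1$. If $g_B$ has finite order, or if $B$ has Picard number one, this just means that $g$ has positive entropy.

To $g$ we attach an abelian subscheme of the family of smooth fibers, its {\it hyperbolic part} (Definition \ref{def:hyp}). If $g_B={\rm id}$, it is the largest $g$-stable part of the fiber on which no eigenvalue of $g$ is a root of unity. It is non-zero if and only if $g$ has positive relative entropy. We call $g$ {\it totally hyperbolic} if its hyperbolic part is the whole fiber. When the fibers are abelian surfaces, or when the generic fiber is simple, this is equivalent to positive relative entropy.

Let $J$ be the Jacobian of the genus two curve $y^2=x^5+1$. The threefold $X_3$ is the first member of the following series.

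\begin{example}\label{ex1}
Let $r,s\ge0$ with $r+s>0$, and let $N\ge 2r+4s-1$. Let $B\subset\P^{N+1}$ be a smooth hypersurface with $\sO_B(-K_B)=\sO_B(2r+4s)$. Put $(A_i,p_i)=(E_\omega^2,3)$ for $1\le i\le r$, and $(A_i,p_i)=(J,5)$ for $r<i\le r+s$. Let a generator of $\mu_{p_i}$ act on $A_i$ with eigenvalues $(\omega,\omega)$, respectively $(\zeta_5^3,\zeta_5)$. Let $Y_i\to B$ be the cyclic cover of degree $p_i$ branched along a general member of $|\sO_B(p_i)|$, the generator acting by $\zeta_{p_i}$ normally to the ramification divisor. Let $W_i$ be the $\mu_{p_i}$-Hilbert scheme of $A_i\times Y_i$. Then
$$X:=W_1\times_B\cdots\times_BW_{r+s}\to B$$
is an abelian fibered strict Calabi-Yau manifold with general fiber $E_\omega^{2r}\times J^s$, and it has a totally hyperbolic automorphism over $B$. We verify this in Subsection \ref{sub:ex}. For $(r,s,N)=(1,0,1)$ we get $\varphi_3$.
\end{example}

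Our first result needs no assumption beyond positive relative entropy.

\begin{theorem}\label{main1}
Let $f:X\to B$ be an abelian fibered Calabi-Yau manifold, and let $g\in\Aut(f)$ have positive relative entropy. Then the hyperbolic part of $g$ is isotrivial, and its fiber $A\neq0$ has the following properties.
\begin{enumerate}
\item There are a projective manifold $Y$ with trivial canonical bundle, a finite group $G$ acting faithfully on both $A$ and $Y$, a $G$-invariant morphism $Y\to B$, and a birational map $X\dashrightarrow(A\times Y)/G$ over $B$. The induced map $X\to A/G$ is a morphism.
\item $A$ is isogenous to a product of copies of $E_\omega$, $J$, $E_{\sqrt{-1}}$ and $E_{\sqrt{-2}}$.
\end{enumerate}
\end{theorem}

Thus $d_1(g)=d_1(g_B)$ for all $g\in\Aut(f)$, unless one of these four varieties is an isogeny factor of the very general fiber. For totally hyperbolic automorphisms we determine the fibers completely up to isogeny.

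\begin{theorem}\label{main2}
If an abelian fibered Calabi-Yau manifold $f:X\to B$ has a totally hyperbolic automorphism, then $f$ is isotrivial and its general fiber is isogenous to $E_\omega^{2r}\times J^s$ for some $r,s\ge0$. Every pair $(r,s)\neq(0,0)$ occurs, with $X$ strict.
\end{theorem}

For abelian surfaces, which are the fibers considered in \cite{Og24}, we obtain the isomorphism classes and the exact range of dimensions.

\begin{theorem}\label{main3}
Let $A$ be an abelian surface and $n$ an integer. The following are equivalent.
\begin{enumerate}
\item $A$ is a general fiber of an abelian fibration $f$ on an $n$-dimensional Calabi-Yau manifold, such that $\Aut(f)$ has an element of positive relative entropy.
\item Either $A\simeq E_\omega^2$ and $n\ge3$, or $A\simeq J$ and $n\ge5$.
\end{enumerate}
\end{theorem}

For $n=3$ the argument gives Oguiso's theorem without using $c_2$ (Remark \ref{rem:three}). In Example \ref{ex:flop} we also give a negative answer to \cite[Question 1.4]{Og24}, which asks whether $\Aut(f)$ is virtually abelian for every abelian fibered Calabi-Yau threefold other than $\varphi_3$.

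Theorems \ref{main2} and \ref{main3} are sharp. We do not know whether the list in Theorem \ref{main1} (2) is.

\begin{question}
Can $E_{\sqrt{-1}}$ or $E_{\sqrt{-2}}$ occur in the hyperbolic part of an automorphism which is not totally hyperbolic?
\end{question}

Besides \cite{Og24}, the closest earlier result is due to Favre and Kuznetsova \cite[Theorem 1]{FK23}. They show that a family of abelian varieties over a disk has potentially good reduction, if it has a fiberwise biregular automorphism none of whose eigenvalues is a root of unity. Lemma \ref{lem:good} extends this, and the use of N\'eron models there is their idea. They also point out that smooth non-isotrivial projective families with automorphisms of positive entropy exist, so isotriviality depends on the Calabi-Yau condition.

Automorphisms of abelian varieties of age less than one were analysed by Koll\'ar and Larsen \cite{KL09}, and Lemma \ref{lem:list} is a variant of their computation. Gachet \cite{Ga22} used junior elements and point stabilizers to find the isogeny type of $A$ when $G$ acts freely in codimension two and $A/G$ itself has a Calabi-Yau resolution. We follow the same general plan in the presence of the unknown factor $Y$.

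\medskip

The main step is to show that the divisors along which the hyperbolic part has monodromy can all be contracted. The monodromy is then a representation of the fundamental group of the smooth locus of a $K$-trivial variety, and this forces it to be finite. Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in Sections \ref{sect3}, \ref{sect4} and \ref{sect5} respectively.

\section{Preliminaries}\label{sect2}

\subsection{The hyperbolic part}

Let $f:X\to B$ be an abelian fibration and $g\in\Aut(f)$. Let $B^0$ be the set of smooth points of $B$ over which $f$ is smooth. Then $X^0:=f^{-1}(B^0)$ is a torsor under an abelian scheme $\sA\to B^0$. We use the same letter $\sA$ for its generic fiber, and $\End(\sA)$, $\Aut(\sA)$ refer to group homomorphisms over $\C(B)$. The map $g$ induces a group automorphism $g_*$ of $\sA$ covering $g_B$.

\begin{lemma}\label{lem:tau}
For some $m>0$ we have $g_*^m=\tau u$, where $u\in\Aut(\sA)$, and $\tau$ commutes with $\End(\sA)$ and fixes every polarization of $\sA$. For given $m$, the element $u$ is unique up to a central element of finite order.
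\end{lemma}

\begin{proof}
An abelian variety over a field has only finitely many polarizations of given degree up to automorphisms \cite[Theorem 18.1]{Mi86}. Apply this to the pullbacks of one polarization by the powers of $g_*$. We get $g_*^i=\tau_1v$ for some $i>0$, where $v\in\Aut(\sA)$ and $\tau_1$ fixes a polarization $\lambda$.

Conjugation by $\tau_1$ preserves the positive definite Rosati form on the lattice $\End(\sA)$, so it has finite order $k$. Then $g_*^{ik}=\tau u$ with $\tau=\tau_1^k$ and $u\in\Aut(\sA)$. Every polarization has the form $\lambda\circ e$ with $e\in\End(\sA)_\Q$, so it is fixed by $\tau$. Two choices of $u$ differ by a central automorphism fixing $\lambda$, which has finite order.
\end{proof}

Call an automorphism of an abelian variety {\it hyperbolic} if none of its eigenvalues is a root of unity.

\begin{definition}\label{def:hyp}
The {\it hyperbolic part} $\sA_\hyp$ is the largest $u$-stable abelian subvariety of $\sA$ on which $u$ is hyperbolic. We denote by $\sA_\cyc$ the largest one on which all eigenvalues of $u$ are roots of unity.
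\end{definition}

Both are $g_*$-stable and independent of the choices, and $\sA_\hyp\to\sA/\sA_\cyc$ is an isogeny. We have
\begin{equation}\label{eq:pol}
(g_*^{mn})^*\lambda=(u^n)^*\lambda
\end{equation}
for every polarization $\lambda$ of $\sA$ or of $\sA/\sA_\cyc$. Hence $d_1(g|f)^m$ is the square of the spectral radius of $u$. By Kronecker's theorem, $d_1(g|f)>1$ if and only if $\sA_\hyp\ne0$. An elliptic curve has no hyperbolic automorphism, so
\begin{equation}\label{eq:noell}
\text{no $u$-stable subquotient of a fiber of $\sA_\hyp$ has dimension one.}
\end{equation}

\subsection{Regularity of equivariant maps}

\begin{lemma}\label{lem:curve}
Let $u$ be a hyperbolic automorphism of an abelian variety $A$ with polarization $\lambda$, and let $C\subset A$ be a curve. Then the sequence $((u^n)^*\lambda.C)$, $n\ge0$, is unbounded.
\end{lemma}

\begin{proof}
Let $\tilde C$ be the normalization of $C$, and $j:{\rm Jac}(\tilde C)\to A$ the induced non-zero homomorphism. The function $\psi\mapsto(\psi^*\lambda.\tilde C)$ is a positive definite quadratic form on the lattice ${\rm Hom}({\rm Jac}(\tilde C),A)$. If it is bounded on the $u^nj$, then $(u^k-1)j=0$ for some $k>0$. This is impossible, as $u^k-1$ is an isogeny.
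\end{proof}

In the next lemma, $R$ is either $\C$ or $\kappa[[t]]$, with $\kappa$ algebraically closed of characteristic zero. Automorphisms are allowed to act non-trivially on $R$.

\begin{lemma}\label{lem:reg}
Let $Z$ and $Q$ be integral projective $R$-schemes, with $Z$ regular. Let $\psi:Z\dashrightarrow Q$ be a rational map over $R$, equivariant for automorphisms of $Z$ and $Q$ which we both denote by $g$. Assume that for every curve $C$ in the closed fiber of $Q$, the degrees of the curves $g^n(C)$, $n\ge 0$, are unbounded. Then $\psi$ is a morphism.
\end{lemma}

\begin{proof}
Let $\pi:\Gamma\to Z$ be the normalized graph of $\psi$. It carries an action of $g$. Since $Z$ is regular, there is a $\pi$-exceptional Cartier divisor $D$ with $-D$ relatively ample. Some power $g^k$ fixes all exceptional prime divisors, hence fixes $D$. Choose $H$ on $Z$ with $\pi^*H-D$ ample.

If $\pi$ is not an isomorphism, it contracts a curve $C$ in the closed fiber. Then $(\pi^*H-D).g^{kn}(C)=-D.C$ for all $n$, so the orbit of $C$ has bounded degree. The image of $C$ in $Q$ is a curve with the same property, contrary to the assumption.
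\end{proof}

\subsection{Contractions and fundamental groups}

We use the following results.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item {\rm \cite[Theorem 1.8]{Bi12}} Let $f:X\to B$ be a fibration on a projective manifold with $K_X\sim0$. Let $D$ be an effective vertical divisor such that every prime divisor of $B$ is the image of a prime divisor not contained in $D$. Then a $(K_X+\epsilon D)$-minimal model program over $B$ with ample scaling terminates and contracts $D$.
\item {\rm \cite[Theorems B and I]{GGK19}} A projective variety $X'$ with canonical singularities and $K_{X'}\equiv0$ has a finite cover $T\times Z\to X'$, \'etale in codimension one, such that $T$ is an abelian variety and every finite dimensional complex representation of $\pi_1(Z_{\rm reg})$ has finite image. In particular, such representations of $\pi_1(X'_{\rm reg})$ have virtually abelian image.
\item {\rm \cite[4.2.9]{De71}} The identity component of the algebraic monodromy group of an abelian scheme over a smooth variety is semisimple.
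\item {\rm \cite{Ta03}} A resolution of a normal complex space with klt singularities induces an isomorphism of fundamental groups.
\end{enumerate}
\end{theorem}

\subsection{Examples}\label{sub:ex}

We check the claims of Example \ref{ex1}, which is a construction of Borcea-Voisin type.

The fiber product $Y$ of the $Y_i$ over $B$ is smooth and connected, and $K_Y\sim0$ because $\sum(p_i-1)=2r+4s$. Put $A=\prod A_i$ and $G=\prod\mu_{p_i}$. The group $G$ acts on $A\times Y$ freely in codimension one and preserves the volume form.

Transversally, the singularities of $(A_i\times Y_i)/\mu_{p_i}$ are of type $\frac13(1,1,1)$ or $\frac15(3,1,1)$. So $W_i$ is a projective crepant resolution \cite{BKR01}. The map $W_i\to B$ is smooth away from the branch divisor. Near that divisor it is the product of a smooth threefold over a disk with a polydisk. The branch divisors cross normally, so $X$ is smooth, and it is a crepant resolution of $(A\times Y)/G$.

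In the orbifold fundamental group of $(A\times Y)/G$, the generator of $\mu_{p_i}$ has a lift with a fixed point. Its product with any element of $\pi_1(A_i)$ again has a fixed point. Hence $\pi_1(A)$ maps trivially to $\pi_1((A\times Y)/G)$, and $\pi_1(X)=\pi_1(B)=\{1\}$ by Theorem \ref{thm:known} (4).

The manifold $Y$ has holomorphic forms only in degrees $0$ and $N$, since $H^q(\sO_B(k))=0$ for $0<q<N$. The characters of $\mu_{p_i}$ on the holomorphic $1$-forms of $A_i$ differ from those on the $0$-forms and $2$-forms. So the only $G$-invariant forms on $A\times Y$ are the constants and the volume forms, and $X$ is strict.

Finally, the matrix $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ on $E_\omega^2$ and the unit $1+\zeta_5$ on $J$ are hyperbolic and commute with $\mu_{p_i}$. They act on the $W_i$ over $B$, and hence on $X$.

\begin{example}\label{ex:flop}
There is an abelian fibered Calabi-Yau threefold $f':X'\to\P^1$, not isomorphic to $\varphi_3$, such that $\Aut(f')$ is not virtually abelian.

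Write $(x,y,z)$ for a point of $E_\omega^3$, and let $X_3\to W=E_\omega^2/\langle\omega\rangle$ be given by $(y,z)$. Each fiber is an elliptic curve or the union of a rational curve and three planes. Let $C$ be the rational curve over the origin. Its normal bundle is $\sO(-1)^{\oplus2}$. Let $P$ be a plane meeting $C$ and let $H$ be ample. Then $H-(H.C)P$ is nef and big over $W$, and among curves in fibers it vanishes only on $C$. So the flop $X'$ of $C$ is projective over $W$, and $z$ defines an abelian fibration $f'$ on it.

The fibers of $\varphi_3$ have $27$ components isomorphic to $\P^2$, while those of $f'$ have $24$. So the two fibrations are not isomorphic. The Heisenberg group of the maps
$$(x,y,z)\mapsto(x+ay+cz,\ y+bz,\ z),\qquad a,b,c\in\Z,$$
preserves $C$, and so embeds in $\Aut(f')$. It is not virtually abelian.
\end{example}

\section{Proof of Theorem \ref{main1}.}\label{sect3}

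Let $f$ and $g$ be as in Theorem \ref{main1}. We replace $g$ by a power whenever convenient. In particular we assume $g_*=\tau u$ as in Lemma \ref{lem:tau}. Let $\V$ be the local system on $B^0$ formed by the first rational homology groups of the fibers of $\sA_\hyp$.

Let $S$ be one of the finitely many prime divisors in $B\setminus B^0$. We may assume $g_B(S)=S$. Let $R\simeq\kappa[[t]]$ be the completed strict henselization of $\sO_{B,S}$, with fraction field $L$. The automorphism $g_B$ extends to $R$, so $g$ acts on the regular scheme $X_R:=X\times_B\Spec R$.

Choose a finite extension $L'/L$, with valuation ring $R'$, such that $X_{L'}$ has a rational point and $\sA_{L'}$ has semi-abelian reduction. It is cyclic, and it is the only extension of its degree. Hence $g$ and $\tau$ extend over $R'$, and $g$ normalizes $\Gal(L'/L)$.

\begin{lemma}\label{lem:good}
$\sA_\hyp$ has good reduction over $L'$.
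\end{lemma}

\begin{proof}
Let $\sG$ be the identity component of the special fiber of the N\'eron model of $\sA_{L'}$. Let $M$ be the cocharacter lattice of its maximal torus. We first show that $g_*$ has finite order on $M$.

The map $g$ acts on the N\'eron model of $X_{L'}\simeq\sA_{L'}$, and we may assume that it preserves the component $\sG$. It acts there by $g_*$ followed by a translation. This component defines a $g$-invariant valuation $v$ of the function field of $X_{R'}$. Represent generators of the residue field $\kappa(\sG)$ by fractions $b_i/b$ of functions regular at the center of $v$, with $v(b_i)=v(b)=k$. Blow up the $g$-invariant ideal sheaf $\{v\ge k\}$. On the blow-up the $b_i/b$ are regular at the center of $v$, so this center is birational to $\sG$. By functorial resolution we obtain a smooth projective model $\overline\sG$ of $\sG$ on which $g$ acts biregularly.

For a prime divisor $D\subset\overline\sG$ there is a canonical isomorphism
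$$\sG(\kappa(\sG))/\sG(\sO_{\overline\sG,D})\simeq M,$$
because the abelian quotient of $\sG$ is proper and torsors under split tori over local rings are trivial. Let $\nu_D\in M$ be the class of the generic point of $\sG$. Almost all $\nu_D$ vanish, and $\nu_{g(D)}=g_*\nu_D$.

Suppose that a non-zero character $\chi$ of the torus kills every $\nu_D$. Let $\sG_\chi$ be the push-out of $\sG$ by $\chi$. The dominant map $\overline\sG\dashrightarrow\sG_\chi$ is defined in codimension one, hence everywhere by Weil's extension theorem. This is absurd, as $\sG_\chi$ is not proper. So the $\nu_D$ form a finite $g_*$-stable set spanning $M_\Q$, and $g_*$ has finite order on $M$.

A polarization defines a positive definite form on $M_\Q$ by the monodromy pairing \cite[IX, 10.4]{SGA7}. The map $\tau$ preserves this form, so it also has finite order on $M$. As $\tau$ and $g_*$ commute, $u$ has finite order on $M$. The cocharacters coming from $\sA_\hyp$ span a subspace of $M_\Q$ on which no eigenvalue of $u$ is a root of unity. This subspace is therefore zero.
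\end{proof}

\begin{lemma}\label{lem:key}
There is a prime divisor $F\subset X$ with $f(F)=S$ around which $f^*\V$ has trivial monodromy.
\end{lemma}

\begin{proof}
Let $P=X_L/\sA_\cyc$, a torsor under $\sA':=(\sA/\sA_\cyc)_L$. By Lemma \ref{lem:good}, $P_{L'}$ is the generic fiber of an abelian scheme $\sP$ over $R'$. Both $g$ and $\Gal(L'/L)$ act on $\sP$ by the N\'eron mapping property. So $g$ acts on
$$Q:=\sP/\Gal(L'/L),$$
which is a projective model of $P$ over $R$.

By \eqref{eq:pol} and Lemma \ref{lem:curve}, every curve in the closed fiber $\sP_\kappa$ has a $g$-orbit of unbounded degree. The same then holds in $Q$. By Lemma \ref{lem:reg}, the quotient map $X_L\to P$ extends to a surjective morphism $X_R\to Q$. Hence some component $F_\kappa$ of the closed fiber of $X_R$ dominates the irreducible closed fiber of $Q$.

Let $\eta$ be the generic point of the closed fiber of $Q$. The inertia group of $\sP\to Q$ at $\eta$ consists of the Galois elements which act trivially on $\sP_\kappa$. These act trivially on the reduction of $\sA'_{L'}$, and therefore on all torsion points of $\sA'$. So the pullback of each torsion subscheme $\sA'[k]$ to $P$ is unramified at $\eta$. Its pullback to $X_L$ is then unramified along $F_\kappa$. Since $X_R\to X$ has ramification index one along $F_\kappa$, the corresponding prime divisor $F$ of $X$ has the required property.
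\end{proof}

\begin{lemma}\label{lem:finite}
The monodromy group $G_0$ of $\V$ is finite.
\end{lemma}

\begin{proof}
Let $D$ be the sum of the prime divisors of $X$ around which $f^*\V$ has non-trivial monodromy. Then $f^*\V$ extends to $X\setminus D$. By Lemma \ref{lem:key} and Theorem \ref{thm:known} (1), there is a birational contraction $X\dashrightarrow X'$ which contracts $D$. The variety $X'$ has canonical singularities and $K_{X'}\sim0$.

The local system $f^*\V$ is defined on $X'$ outside codimension two, so it extends to $X'_{\rm reg}$. Its monodromy group is $G_0$, since $\pi_1(X^0)\to\pi_1(B^0)$ is onto. By Theorem \ref{thm:known} (2), $G_0$ is virtually abelian. By Theorem \ref{thm:known} (3), it is finite.
\end{proof}

Let $\hat B^0\to B^0$ be the Galois cover with group $G_0$ which trivializes $\V$. Over it, $\sA_\hyp$ becomes a constant abelian scheme $A\times\hat B^0$. The group $G_0$ acts faithfully on $A$ and commutes with the hyperbolic automorphism $u$.

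That isotrivial fibrations are birational to quotients of products is well known (cf. \cite[Theorem 44]{Ko15}). We need to do this so that the projection to $A/G$ is a morphism on $X$.

\begin{lemma}\label{lem:split}
Theorem \ref{main1} (1) holds. Moreover $X^0=(A\times Y^0)/G$ for a dense open subset $Y^0\subset Y$ on which $G$ acts freely, and the linear parts of the elements of $G$ on $A$ commute with $u$.
\end{lemma}

\begin{proof}
Put $\hat X^0=X^0\times_{B^0}\hat B^0$. The group $A$ acts freely on it, and $g$ lifts to an automorphism $\hat g$ normalizing $A$ and $G_0$. On $A$, the map $\hat g$ induces the product of $u$ with a commuting automorphism which fixes a polarization. So it is hyperbolic on $A$. We may assume that $\hat g$ commutes with $G_0$.

Let $\Alb$ be the Albanese variety of a smooth compactification of $\hat X^0$. By the global invariant cycle theorem \cite[4.1.1]{De71}, the homomorphism $A\to\Alb$ has finite kernel. Let $A^+$ be the quotient of $\Alb$ by the largest abelian subvariety on which all eigenvalues of $\hat g$ are roots of unity. Then $G_0$ and $\hat g$ act affinely on $A^+$, the linear part of $\hat g$ is hyperbolic, and $A\to A^+$ has finite kernel. By Lemmas \ref{lem:curve} and \ref{lem:reg}, the map $X\dashrightarrow A^+/G_0$ is a morphism.

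Divide $A^+$ by a $G_0$-stable abelian subvariety complementary to the image of $A$, and call the quotient $A'$. We get a morphism $X\to A'/G_0$. We also get a map $\hat X^0\to A'$ which is equivariant for an isogeny $A\to A'$, say with kernel $T$. If $Y^0$ is its fiber over $0$, then $\hat X^0=(A\times Y^0)/T$. The variety $Y^0$ is connected, by the universal property of $\Alb$ and the connectedness of the kernel of $\Alb\to A'$.

An element of $G_0$ acts on $A'$ as $x\mapsto h_0x+c$. For each lift $\tilde c\in A$ of $c$, its action $h$ on $\hat X^0$ lifts to $A\times Y^0$ as
$$(a,y)\mapsto(h_0a+\tilde c,\ (-\tilde c)\cdot h(y)).$$
These lifts form an extension $G$ of $G_0$ by $T$. It acts faithfully on $A$ and freely on $Y^0$. We have $X^0=(A\times Y^0)/G$ and $A/G=A'/G_0$.

It remains to compactify $Y^0$. Let $\tilde X\to X$ be the normalization of $X$ in $A\times Y^0$. The morphism $X\to A/G$ lifts to a $G$-equivariant morphism $\alpha:\tilde X\to A$. Choose a $G$-stable dense open set $A^\circ\subset A$ on which $G$ acts freely, over which $\alpha$ is smooth, and over which $Y^0$ is dense in every fiber. The map $\tilde X\to X$ is \'etale over $A^\circ$. So the pullback $\Omega$ of the volume form of $X$ has no zeros there, and a fiber $Y$ over a point of $A^\circ$ has trivial canonical bundle.

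On the birational model $A\times Y$ we have $\Omega=\Omega_A\wedge\Omega_Y$. The contraction of $\Omega$ with a constant vector field of $A$ is a holomorphic form on $A\times Y$, hence on $\tilde X_{\rm reg}$. So this vector field is holomorphic on $\alpha^{-1}(A^\circ)$. The flows of these fields give isomorphisms between the fibers over $A^\circ$ which restrict to the identity of $Y^0$. Therefore the action of $G$ on $Y^0$ extends to $Y$. The morphism $Y\subset\tilde X\to B$ is $G$-invariant.
\end{proof}

We keep the notation $\tilde X$, $\alpha$, $\Omega$ from now on. Write the eigenvalues of the linear part $h_0$ of $h\in G$ on the tangent space of $A$ as $\exp(2\pi\sqrt{-1}\,e_j(h))$ with $0\le e_j(h)<1$. We call the $e_j(h)$ the {\it exponents} of $h$, and we put
$$\age_A(h)=\sum_je_j(h),\qquad A_h=(h_0-1)A.$$
The abelian subvariety $A_h$ is $u$-stable. The number $\age_y(h)$ at a fixed point $y\in Y$ is defined in the same way.

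A ramification divisor of $\tilde X\to X$ has a cyclic inertia group, of order $m>1$ say. We call its generator which acts by $\zeta_m$ on the normal direction a {\it junior element}.

\begin{lemma}\label{lem:junior}
A junior element $h$ has a fixed point $(a,y)\in A\times Y$ with $\age_A(h)+\age_y(h)\le1$. In particular $\age_A(h)<1$. The junior elements generate $G$, and $A$ is the sum of the corresponding $A_h$.
\end{lemma}

\begin{proof}
Let $D$ be a ramification divisor belonging to $h$. Let $(a,y)$ be the image of a general point of $D$ under $\tilde X\dashrightarrow A\times Y$. It is fixed by $h$. Take local coordinates $z_j$ at $(a,y)$ which diagonalize $h$, with exponents $c_j$. Then $\ord_Dz_j\in m(c_j+\Z_{\ge0})$, and so
$$m-1=\ord_D\Omega\ \ge\ \sum_j\ord_Dz_j-1\ \ge\ m\sum_jc_j-1.$$
This is the first claim. We have $\age_y(h)>0$ because $G$ is faithful on $Y$.

The quotient of $\tilde X$ by the subgroup generated by the junior elements is \'etale over $X$, by purity. Since $X$ is simply connected, this subgroup is $G$. Hence $G$ acts trivially on $A/\sum A_h$. So $X$ maps onto this abelian variety, which must be zero.
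\end{proof}

The next lemma is where the smoothness of $X$ constrains the exponents. It is an analogue of the Hilbert basis condition for toric crepant resolutions \cite{FZ99}.

\begin{lemma}\label{lem:arc}
Let $k\in G$ fix a point $(a,y)\in A\times Y$. Assume that the stabilizer $G_a$ is abelian, and index exponents by linear coordinates $x_j$ at $a$ which diagonalize $G_a$. Then there are junior elements $h_1,\dots,h_l\in G_a$, not necessarily distinct, such that
$$e_j(k)=e_j(h_1)+\cdots+e_j(h_l)\quad\text{for every $j$ with $e_j(k)\ne0$.}$$
\end{lemma}

\begin{proof}
Let $m$ be the order of $k$. Define an arc in $A$ by $x_j=s^{me_j(k)}$ if $e_j(k)\neq0$, and $x_j=0$ otherwise. It is equivariant for $s\mapsto\zeta_ms$ and $k$. By linearizing $k$ at $y$, choose an equivariant arc in $Y$ through $y$ which lies in $Y^0$ for $s\ne0$. The product arc lifts to $\tilde X$, and its center $\tilde x$ satisfies $\alpha(\tilde x)=a$. It descends to an arc $\gamma$ in $X$ with parameter $s^m$.

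Let $q=|G_a|$. The functions $x_j^q$ descend to holomorphic functions on $X$ near $\gamma(0)$. Let $D_i$ be the local branches of the branch divisor there, and let $h_i\in G_{\tilde x}\subset G_a$ be their junior elements. Then
$$\tfrac1q\,{\rm div}(x_j^q)=\sum_ie_j(h_i)D_i+D_j',$$
where $D_j'$ is an effective integral divisor. As $X$ is smooth, all these divisors are Cartier. Restricting to $\gamma$, we get for $e_j(k)\ne0$
$$e_j(k)=\sum_i(D_i.\gamma)\,e_j(h_i)+(D_j'.\gamma).$$
The intersection numbers are non-negative integers, and the last one vanishes because $e_j(k)<1$.
\end{proof}

For a junior element $h$, write $A_h$ up to isogeny as a product of {\it blocks} $A_{h,m}\neq0$, where $m>1$ and the eigenvalues of $h$ on $A_{h,m}$ are primitive $m$-th roots of unity. We call $m$ the order of the block. Blocks are $u$-stable, so they have dimension at least two by \eqref{eq:noell}.

\begin{lemma}\label{lem:list}
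The order $m$ of a block occurs in the following table, whose second row is a lower bound for the contribution of the block to $\age_A(h)$.
$$\begin{array}{c|cccccccccc}
m&6&10&4,8,12&5&14&3&18&9&7&15\\ \hline
&1/3&2/5&1/2&3/5&9/14&2/3&13/18&7/9&6/7&14/15
\end{array}$$
If $h$ has more than one block, it has exactly two, with orders
$$\{6,m\},\ m\in\{4,5,8,10,12,14\},\qquad\text{or}\qquad\{10,m\},\ m\in\{4,8,12\}.$$
A block of order $3$ or $6$ is isogenous to a power of $E_\omega$, and one of order $5$ or $10$ to a power of $J$. One of order $4$, $8$ or $12$ is isogenous to a power of $E_\omega$, $E_{\sqrt{-1}}$ or $E_{\sqrt{-2}}$.
\end{lemma}

\begin{proof}
A block of order two would contribute at least $1$, so $m\ge3$. The action on homology is rational. Hence, for $c$ prime to $m$, the exponents $c/m$ and $1-c/m$ together have a multiplicity $\nu\ge1$ independent of $c$. The block has dimension $\nu\phi(m)/2$, where $\phi$ is Euler's function. It contributes at least $\nu\beta(m)$, where
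$$\beta(m):=\sum_{\substack{0<c<m/2\\(c,m)=1}}\frac cm
=\frac{\phi(m)}8-\frac18\sum_{\substack{d\mid m\\ m/d\ {\rm odd}}}\mu(d)\frac dm>\frac{\phi(m)-1}8 .$$
The equality is M\"obius inversion. Thus $\phi(m)\le8$. Among these $m$, the values $16,20,24,30$ have $\beta(m)\ge1$. The others give the table, with $\nu\ge2$ for $m=3,4,6$. The possible combinations of blocks follow from $\age_A(h)<1$.

The exponents $c/m$ and $1-c/m$ cannot both occur. So a block is isogenous to a power of the abelian variety attached to a CM type of $\Q(\zeta_m)$. Every CM type of $\Q(\zeta_5)$ gives $J$. Every CM type of $\Q(\zeta_8)$ or $\Q(\zeta_{12})$ is induced from an imaginary quadratic subfield. This proves the last statement.
\end{proof}

\begin{lemma}\label{lem:seven}
No block has order $7$, $9$, $14$, $15$ or $18$.
\end{lemma}

\begin{proof}
Such a block has $\nu=1$. Its exponents appear, up to order, in the first row below. The second row gives the exponents of a suitable power.
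$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\frac{(1,2,3)}7&\frac{(1,3,5)}{14},\ \frac{(1,3,9)}{14}&\frac{(1,2,4)}9,\ \frac{(1,2,5)}9&\frac{(1,5,7)}{18},\ \frac{(1,5,11)}{18}&\frac{(1,2,4,7)}{15}\\ \hline
\frac{(1,4,5)}7&\frac{(1,5,11)}{14}&\frac{(1,5,7)}9&\frac{(1,11,13)}{18}&\frac{(1,2,8,11)}{15}
\end{array}$$
These CM types have trivial stabilizer in $(\Z/m)^\times$. So the block is a simple abelian variety of dimension $3$ or $4$, with endomorphism algebra $\Q(\zeta_\ell)$ for some $\ell\in\{7,9,15\}$. By Lemma \ref{lem:list}, it equals $A_k$ for some $k\in\{h,h^6\}$.

Let $a$ be a general point of a component of the fixed locus of $k$ in $A$. Then $G_a$ fixes this component pointwise. Its linear parts are unitary for an invariant metric, so they preserve $A_k$ and act faithfully on it. Thus $G_a\subset\mu_{2\ell}$. By Lemma \ref{lem:arc}, $G_a$ contains junior elements. Each of them has $A_k$ as its only block, and so has order $\ell$ or $2\ell$ by Lemma \ref{lem:list}.

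Let $h'$ be one of largest order, say $m'$. All exponents on $A_k$ of all junior elements of $G_a$ are at least $1/m'$. By the table, some power $k'$ of $h'$ has an exponent $1/m'$ and satisfies $\age_A(k')>1$. It has a fixed point on $Y$, so Lemma \ref{lem:arc} applies to it at $a$. The exponent $1/m'$ forces $l=1$. Then $k'$ has the exponents of a junior element, which contradicts $\age_A(k')>1$.
\end{proof}

By Lemma \ref{lem:junior}, $A$ is a sum of blocks. So Lemmas \ref{lem:list} and \ref{lem:seven} give part (2), and Theorem \ref{main1} is proved.

\section{Proof of Theorem \ref{main2}.}\label{sect4}

The existence statement is Example \ref{ex1}. Assume now that $g$ is totally hyperbolic, so that $A$ is the general fiber of $f$. Then $Y^0\to B^0$ is a finite Galois cover with group $G$. Let $\tilde B$ be the normalization of $B$ in $Y^0$. We have birational morphisms $Y\to\tilde B$ and $\tilde X\to A\times\tilde B$, and hence a birational morphism
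\begin{equation}\label{eq:contr}
X\to\overline X:=(A\times\tilde B)/G.
\end{equation}

\begin{lemma}\label{lem:stab}
The stabilizer in $G$ of any point of $A\times\tilde B$ is generated by junior elements.
\end{lemma}

\begin{proof}
Since $K_X\sim0$, the variety $\overline X$ has canonical singularities. Take a small contractible neighborhood of the image of the point in $\overline X$. Its preimage $U\subset X$ is simply connected by Theorem \ref{thm:known} (4). The corresponding connected component of the preimage of $U$ in $\tilde X$ is a Galois cover of $U$, whose group is the stabilizer. By purity this group is generated by inertia groups of divisors.
\end{proof}

Fix a junior element $h$. It fixes a point $w\in\tilde B$. We put $H=G_w$. For $k\in H$ with a fixed point on $A$, define
$$H_k=\{\gamma\in H\mid\gamma(x)-x\in A_k\text{ for all }x\in A\}.$$
This group contains $k$ and preserves $A_k$. Let $T_k$ be its subgroup of translations. The group $\Gamma_k:=H_k/T_k$ acts affinely on $\Sigma_k:=A_k/T_k$, and faithfully on its tangent space.

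\begin{lemma}\label{lem:slice}
Every point stabilizer of $\Gamma_k$ on $\Sigma_k$ is generated by images of junior elements of $H_k$.
\end{lemma}

\begin{proof}
Let $C$ be the identity component of $\ker(k_0-1)$. It is the orthogonal complement of $A_k$ for a $G$-invariant flat metric. So the linear parts of $H_k$ are trivial on $C$. Let $a\in A_k$, and let $c\in C$ be general. The stabilizer of $a+c$ in $H$ consists of the elements fixing $a+C$ pointwise. It therefore equals the stabilizer of $a$ in $H_k$. It is generated by junior elements by Lemma \ref{lem:stab}, and it maps onto the stabilizer of the image of $a$ in $\Sigma_k$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $k\in H\setminus\{1\}$ have a fixed point on $A$, and assume $d:=\dim A_k\le3$. Then $d=2$, and $k$ has order $3$ or $5$.
\end{lemma}

\begin{proof}
By \eqref{eq:noell}, $d\ge2$ and $A_k$ has no non-zero proper $u$-stable abelian subvariety. So no element of $\Gamma_k\setminus\{1\}$ has the eigenvalue $1$. On the tangent space of $A_k$, the map $u$ has eigenvalues of modulus $>1$ and of modulus $<1$. As $d\le3$, one of the two corresponding subspaces is a line. The group $\Gamma_k$ acts faithfully on this line. Hence it is cyclic, and its order $m$ satisfies $\phi(m)\mid2d$. In particular $m$ has at most one odd prime factor $p$.

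Suppose that $m$ is even. The involution of $\Gamma_k$ has $2^{2d}$ fixed points on $\Sigma_k$. Its age is $d/2\ge1$, so it is not the image of a junior element. By Lemma \ref{lem:slice}, each of these points is fixed by the subgroup of order $4$ or by that of order $2p$. When these subgroups exist, they have $2^d$ fixed points and one fixed point respectively. This is impossible, as $2^d+1<2^{2d}$.

So $m$ is odd. If $d=2$, then $m\in\{3,5\}$. If $d=3$, then $m\in\{3,7,9\}$, and Lemma \ref{lem:slice} gives a junior element with the single block $A_k$. Its order is not $3$, because its age is less than one. It is not $7$ or $9$ by Lemma \ref{lem:seven}. Hence $d\ne3$.
\end{proof}

\begin{lemma}\label{lem:blocks}
Every block of a junior element is isogenous to $E_\omega^2$, $E_\omega^4$, $J$ or $J^2$.
\end{lemma}

\begin{proof}
We use the bounds and the list of combinations in Lemma \ref{lem:list}. A block of $h$ of order $4$, $8$ or $12$ has dimension at most three. It equals $A_k$ for $k=h^{30}$, which has even order. So it is excluded by Lemma \ref{lem:small}.

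A block of order $3$ or $5$ has dimension two, and one of order $10$ has dimension two or four. A block of order $6$ has dimension at most five. It equals $A_k$ for $k=h^{10}$, so its dimension is not three.

It remains to exclude the case where $h$ has a single block, of dimension five, on which it acts by the scalar $\zeta_6$. Then $A_h$ is isogenous to $E_\omega^5$. Let $\gamma\in H_h$ be junior. By what we have shown, $\gamma$ has a single block, of order $3$ or $6$. Its dimension is two or five, by \eqref{eq:noell} and Lemma \ref{lem:small}. If it is five, $\gamma$ has the same linear part as $h$. If it is two, $\gamma$ acts on $A_\gamma$ by $\omega$, by Lemma \ref{lem:small}.

There is at most one $u$-stable abelian surface in $A_h$. Indeed, the sum of two would have dimension three or four, contradicting \eqref{eq:noell}. So the junior elements have at most two images in $\Gamma_h$: that of $h$, and possibly one element of order three with eigenvalues $(\omega,\omega,1,1,1)$. The involution $h^3$ has $2^{10}$ fixed points on $\Sigma_h$. The first element fixes one of them, and the second fixes at most $2^6$. This contradicts Lemma \ref{lem:slice}.
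\end{proof}

Consider abelian varieties up to isogeny, together with the action of $u$. By Lemma \ref{lem:blocks} and \eqref{eq:noell}, each Jordan-H\"older factor of a block is isogenous to $E_\omega^2$, $E_\omega^4$, $J$ or $J^2$. Since $A$ is a sum of blocks, the same holds for $A$. Thus $A$ is isogenous to $E_\omega^{2r}\times J^s$, which proves Theorem \ref{main2}.

\section{Proof of Theorem \ref{main3}.}\label{sect5}

Example \ref{ex1} with $(r,s)=(1,0)$ and $(0,1)$ shows that (2) implies (1). Assume (1). By \eqref{eq:noell} the automorphism is totally hyperbolic, so Section \ref{sect4} applies. We have $n\ge3$, as $X$ is simply connected.

By Lemma \ref{lem:small}, every junior element has order $3$ or $5$. One of order $3$ acts on $A$ by the scalar $\omega$, and then $A\simeq E_\omega^2$ because $\Z[\omega]$ is a principal ideal domain. One of order $5$ gives $A\simeq J$, because $\Z[\zeta_5]$ is a principal ideal domain and its CM types are all Galois conjugate. So it suffices to prove the following lemma.

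\begin{lemma}\label{lem:four}
If $A\simeq J$, then $n\ge5$.
\end{lemma}

\begin{proof}
All junior elements have order $5$, so $G_0=\mu_5$. By Lemma \ref{lem:junior}, $Y$ has an automorphism of order $5$ with a fixed point of age at most $2/5$. Hence $Y$ is neither an elliptic curve nor an abelian surface. So $n\neq3$, and if $n=4$ then $Y$ is a K3 surface. Assume that this is the case.

Let $a\in A$ be fixed by a junior element. Then $G_a=\langle\sigma\rangle$, where we may take $\sigma$ to have exponents $(3/5,1/5)$ in linear coordinates $(x_1,x_2)$ at $a$. Let $U$ be a small ball around $a$, and let $X_U\subset X$ be the preimage of $U/\sigma\subset A/G$.

The contraction of $\Omega$ with $x_j\partial/\partial x_j$ is a $\sigma$-invariant holomorphic form on $U\times Y$. So it is holomorphic on $X_U$, and hence so is the vector field $x_j\partial/\partial x_j$. As $X_U\to U/\sigma$ is proper, the rotations of $x_1$ and $x_2$ define an action of $S^1\times S^1$ on $X_U$. Let $Z$ be the component of its fixed locus which contains $(\{a\}\times Y^0)/\sigma$. It is a smooth projective surface with a birational morphism $Z\to\tilde B/\sigma$. Its normal bundle splits by weights as $N_1\oplus N_2$, and $K_Z=N_1+N_2$.

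In local linearizing coordinates $z_1,z_2$ normal to $Z$ we have $x_j^5=\eta_jz_j^5$. Here $\eta_j$ defines a section of $-5N_j$. Restricting $\Omega=dx_1\wedge dx_2\wedge\Omega_Y$ along $Z$, we find
$$\Omega_Y=(\eta_1\eta_2)^{-1/5}\,\theta,$$
with $\theta$ a local generator of $K_Z$. As $\Omega_Y$ is square integrable, $\ord\eta_1+\ord\eta_2<5$ along every curve of $Z$. As $x_1/x_2^3$ is $\sigma$-invariant, $\ord\eta_1\equiv3\ord\eta_2\pmod5$. Therefore
\begin{equation}\label{eq:D}
-5N_1\sim{\rm div}\,\eta_1=3D_1+D_2,\qquad-5N_2\sim{\rm div}\,\eta_2=D_1+2D_2,
\end{equation}
where $D_1$ and $D_2$ are reduced and have no common component.

If a component of $D_2$ came from a curve on $Y$, then $\Omega_Y$ would vanish to order $4-3=1$ along that curve. So $Z\to\tilde B/\sigma$ contracts $D_2$, and its intersection matrix is negative definite. Each connected component of $D_2$ has negative self-intersection, whence
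\begin{equation}\label{eq:neg}
\chi(\sO_{D_2})\le h^0(\sO_{D_2})\le-D_2^2.
\end{equation}

Let $\pi:\tilde Z\to Z$ be the normalization of $Z$ in $\C(Y)$. The surface $\tilde Z$ has a birational morphism to $\tilde B$, which has Du Val singularities. So $\tilde Z$ has rational singularities, and $h^i(\sO_{\tilde Z})=h^i(\sO_Y)$. By \eqref{eq:D},
$$\pi_*\sO_{\tilde Z}=\sO_Z\oplus\sO_Z(N_2)\oplus\sO_Z(2N_2)\oplus\sO_Z(N_1)\oplus\sO_Z(K_Z).$$
The first and last summands account for all the cohomology. Thus $\chi(\sO_Z)=1$ and $\chi(N_1)=\chi(2N_2)=0$. By Riemann-Roch,
$$1-\tfrac12N_1.N_2=0,\qquad1+N_2^2-N_1.N_2=0.$$
So $N_1.N_2=2$ and $N_2^2=1$. From \eqref{eq:D} we get $D_2\equiv N_1-3N_2$. Hence $D_2.N_2=-1$ and $K_Z\equiv D_2+4N_2$. It follows that
$$\chi(\sO_{D_2})=-\tfrac12D_2.(D_2+K_Z)=2-D_2^2,$$
which contradicts \eqref{eq:neg}.
\end{proof}

This proves Theorem \ref{main3}.

\begin{remark}\label{rem:three}
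Let $n=3$. Then $B=\P^1$, so $d_1(g)=d_1(g|f)$, and $Y=\tilde B$ is an elliptic curve. By Lemma \ref{lem:junior}, every junior element acts on the tangent space of $A\times Y$ by the scalar $\omega$. Divide by the translations in $G$, and use that a surjection of $\Z[\omega]$-lattices splits. We see that $\overline X\to B$ is $E_\omega^3/\langle\omega\rangle\to E_\omega/\langle\omega\rangle$, given by a coordinate. This quotient has a unique crepant resolution, so \eqref{eq:contr} identifies $f$ with $\varphi_3$. This is \cite[Theorem 1.2]{Og24}.
\end{remark}

\end{document}
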